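\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of linear stability for Serrin's problem]{A Short Proof of Linear Stability for Serrin's Problem, with an Application to Contact Angle Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Feldman's stability theorem for Serrin's problem, which bounds the distance in measure between a domain and the equilibrium ball by a multiple of
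\[ \big\||Du|^2-1\big\|_{L^2(\partial\Omega)}. \]
The weighted Hessian estimate and the weighted Poincar\'e inequality of the earlier arguments are replaced by one first order identity and the positivity of the Poisson kernel. No John condition is assumed. The same estimates bound the excess energy of a quasi-static capillary drop by its rate of dissipation, so regular solutions of the droplet problem converge exponentially to a fixed ball.
\end{abstract}

\section{Introduction}
Fix $N\geq2$ and $\Vol>0$. To a bounded domain $\Omega\subset\real^N$ we associate the function $u$ and the constant $\lambda>0$ determined by
\begin{equation}\label{e.torsion}
-\Delta u=\lambda \ \hbox{ in } \Omega,\qquad u=0 \ \hbox{ on } \partial\Omega,\qquad \int_\Omega u\,dx=\Vol.
\end{equation}
The graph of $u$ describes a shallow liquid drop which wets the region $\Omega$. In a quasi-static model going back to Greenspan \cite{Greenspan}, the wetted region moves with an outward normal velocity determined by the contact angle. We consider the law
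\begin{equation}\label{e.P}\tag{P}
\mathcal{V}_n=|Du|^2-1 \quad\hbox{on } \partial\Omega_t.
\end{equation}
The energy and the dissipation of the drop are
\[ \J(\Omega)=\int_\Omega|Du|^2\,dx+|\Omega|,\qquad \delta(\Omega)^2=\int_{\partial\Omega}(|Du|^2-1)^2\,d\sigma. \]
A drop is at rest when it solves the overdetermined problem
\begin{equation}\label{e.S}\tag{S}
\hbox{\eqref{e.torsion} holds}\quad\hbox{and}\quad |Du|=1 \ \hbox{ on } \partial\Omega.
\end{equation}
By the theorem of Serrin \cite{Serrin} and Weinberger \cite{Weinberger}, a connected $C^2$ solution of \eqref{e.S} is a ball. Its radius $r_*$ is given by
\[ \omega_Nr_*^{N+1}=(N+2)\Vol,\qquad \omega_N=|B_1|. \]
Feldman \cite{Feldman} proved that the distance in measure from $\Omega$ to such a ball is at most a multiple of $\delta(\Omega)$. Our purpose is to give a simpler proof of this result.

\subsection{Stability for Serrin's problem}
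We begin with the earlier work. Quantitative forms of the moving planes method were developed by Aftalion, Busca and Reichel \cite{ABR} and by Ciraolo, Magnanini and Vespri \cite{CMV}. They measure the oscillation of $|Du|$ in strong norms. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} used integral identities to reach H\"older estimates in weaker norms.

Feldman's proof of the linear estimate starts from their method and has four steps. A weighted $L^2$ norm of the trace-free Hessian of $u$ is bounded using identities for the $2$-Hessian operator. This norm is transferred to the boundary by a trace identity, a barrier for $u$, and the weighted Poincar\'e inequality of Hurri-Syrj\"anen \cite{HS} on John domains. The boundary estimate is converted to an estimate in measure by two co-area arguments, one involving an auxiliary Dirichlet problem. Finally the radius is identified by a second use of the weighted Poincar\'e inequality.

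The shortest version of the first step known to us is an identity of Magnanini and Poggesi \cite{MP1}, which builds on \cite{Weinberger} and on Payne and Schaefer \cite{PS}. The second step still rests on a weighted Poincar\'e inequality in \cite{MP1,MP2}, as it does in later extensions such as \cite{PPR}.

We make two assumptions on the bounded open set $\Omega$.
\begin{enumerate}[(a)]
\item $\Omega$ is connected and $\partial\Omega$ is of class $C^2$.
\item Each point of $\partial\Omega$ lies on the boundary of a ball of radius $\rho_0$ contained in $\Omega$.
\end{enumerate}

\begin{theorem}\label{thm.main}
Let $\Omega$ satisfy \textup{(a)} and \textup{(b)}, and let $\diam(\Omega)\leq M\min\{\rho_0,r_*\}$. Then there is $x_0\in\real^N$ such that
\[ \frac{|\Omega\Delta B_{r_*}(x_0)|}{|B_{r_*}|}\leq C(N,M)\left(\frac{1}{r_*^{N-1}}\int_{\partial\Omega}(|Du|^2-1)^2\,d\sigma\right)^{1/2}. \]
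\end{theorem}

This contains \cite[Theorem 1]{Feldman}, where $\Omega$ is also assumed to be an $L_0$-John domain and the constant depends on $L_0$ as well. That $L_0$ can be controlled by $\diam(\Omega)/\rho_0$ was already remarked in \cite{MP2}.

Our proof estimates no second derivatives and uses no Poincar\'e or Sobolev inequality. It relies only on the divergence theorem, the maximum principle, the Poisson representation, Harnack's inequality and the isoperimetric inequality. We keep Feldman's key idea, which is to produce a quadratic error term and absorb it by the Cauchy--Schwarz inequality. The price of the simplification is the size of the constant: our Harnack chain makes it exponential in $M^N$, whereas the weighted Poincar\'e inequality gives polynomial dependence.

\subsection{Convergence of the droplet model}
Feldman applied his estimate to \eqref{e.P} in combination with the sharp quantitative Faber--Krahn inequality of \cite{BDV}. The latter was brought in because a bound for the excess energy by the dissipation was not available. That bound follows quickly from our proof, see Proposition~\ref{prop.energy}, and it gives the following.

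\begin{theorem}\label{thm.flow}
Let $(\Omega_t)_{t\geq0}$ be a classical solution of \eqref{e.P} which satisfies the hypotheses of Theorem~\ref{thm.main} with the same $M$ for all $t$. Then there are $x_*\in\real^N$ and $C,c>0$ depending on $N,M$ such that
\[ |\Omega_t\Delta B_{r_*}(x_*)|\leq Cr_*^{N/2}\big(\J(\Omega_0)-\J(B_{r_*})\big)^{1/2}e^{-ct/r_*}. \]
\end{theorem}

This is \cite[Theorem 2]{Feldman} for the velocity law treated in its proof, with a fixed center in place of an infimum over centers. The arXiv version of that statement omits the square root, which is needed, as balls of radius close to $r_*$ show at $t=0$. The proof of Theorem~\ref{thm.main} is complete in Section~\ref{sec.stability} and does not depend on this application.

\subsection{Notation}
The constants $C,c>0$ depend only on $N$ and $M$. We write $\nu$ for the outer unit normal, $|\partial\Omega|$ for surface area, $B_s=B_s(0)$, and $\|\cdot\|$ for the norm of $L^2(\partial\Omega)$. We abbreviate
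\[ r=r_*,\qquad \rho=\rho_0,\qquad \ell=\diam(\Omega),\qquad \delta=\delta(\Omega). \]

\section{Proof of the stability estimate}\label{sec.stability}
Here is the plan. After scaling so that $\lambda=N$, the vector field
\[ z(x)=x+Du(x) \]
is harmonic, and it is constant when $\Omega$ is a ball. One integration by parts bounds
\[ \int_{\partial\Omega}|z|^2|Du|\,d\sigma-N\int_\Omega|z|^2\,dx \]
above by $\delta\|z\|$. The same quantity is an integral of variances of $z$ with respect to harmonic measure. Since the Poisson kernel is bounded below, it is at least $c\|z\|^2$ for a suitable choice of origin. Thus $\|z\|\leq C\delta$, which says that $\nu$ is close to $x$ on $\partial\Omega$. The divergence theorem and the isoperimetric inequality then give the estimate in measure.

\subsection{Normalization and classical facts}
Replacing $u(x)$ by $u(sx)/s$ divides $r,\rho,\ell$ by $s$, multiplies $\lambda$ by $s$, and changes neither side of the inequality in Theorem~\ref{thm.main}. We therefore assume that
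\[ -\Delta u=N \ \hbox{ in } \Omega. \]
For $a\in\Omega$ the maximum principle gives $u\leq\frac12(\ell^2-|x-a|^2)$. Integrating, we get $r^{N+1}\leq\ell^{N+2}$. Since $r\geq\ell/M$, it follows that $\ell\geq M^{-N-1}$, and hence
\begin{equation}\label{e.sizes}
c\leq\rho\leq\ell\leq Mr.
\end{equation}

We use the following standard facts about bounded $C^2$ domains, see \cite[Chapter 2 and Theorem 8.34]{GT}. Solutions of the Dirichlet problem with smooth data belong to $C^1(\overline\Omega)$. In particular $Du=-|Du|\nu$ on $\partial\Omega$. If $G$ is the positive Green function, the Poisson kernel $K(y,x)=-\partial_{\nu_x}G(y,x)$ is nonnegative and harmonic in $y\in\Omega$. The harmonic extension of $g\in C(\partial\Omega)$ is
\[ F(y)=\int_{\partial\Omega}K(y,x)g(x)\,d\sigma(x). \]
Green's identity for $u$ and $F$ reads
\begin{equation}\label{e.green}
N\int_\Omega F\,dx=\int_{\partial\Omega}g\,|Du|\,d\sigma.
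\end{equation}
This is immediate for smooth $g$ and extends to continuous $g$ by uniform approximation.

\subsection{An integration by parts identity}
\begin{lemma}\label{lem.identity}
For any choice of origin, the field $z=x+Du$ satisfies
\begin{equation}\label{e.identity}
\int_{\partial\Omega}|z|^2|Du|\,d\sigma-N\int_\Omega|z|^2\,dx=\int_{\partial\Omega}(1-|Du|^2)\,z\cdot\nu\,d\sigma.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $A=Dz=\Id+D^2u$ is symmetric and has trace zero. Let $P=|Du|^2+2u-1$. Then $DP=2A\,Du$ and $D|z|^2=2Az$, so
\[ \Div\big(Pz-|z|^2Du\big)=2\,z\cdot A\,Du-2\,Du\cdot Az+N|z|^2=N|z|^2. \]
The field is continuous on $\overline\Omega$, with normal component $(|Du|^2-1)z\cdot\nu+|z|^2|Du|$ on $\partial\Omega$. Now apply the divergence theorem.
\end{proof}

\begin{remark}
Up to a constant, $P$ is Weinberger's function \cite{Weinberger}. The left side of \eqref{e.identity} equals $2\int_\Omega u|Dz|^2$ by Feldman's trace identity \cite{Feldman}, and the right side equals it by the identity of \cite[Theorem 2.1]{MP1}. So \eqref{e.identity} is implicit in those works. The point is that the Hessian term can be bypassed entirely.
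\end{remark}

\subsection{A boundary estimate for harmonic functions}
The next result shows that the left side of \eqref{e.identity} is coercive.

\begin{proposition}\label{prop.gap}
Let $f\in C(\overline\Omega;\real^N)$ be harmonic in $\Omega$, with $\int_{\partial\Omega}f\,d\sigma=0$. Then
\[ c\rho\,\|f\|^2\leq\int_{\partial\Omega}|f|^2|Du|\,d\sigma-N\int_\Omega|f|^2\,dx. \]
\end{proposition}

We deduce it from a classical type of lower bound for the Poisson kernel (compare \cite{Krantz}). We include the proof in order to check the dependence of the constant.

\begin{lemma}\label{lem.kernel}
There is a ball $U\subset\Omega$ of radius $\rho/2$ such that $K(y,x)\geq c\rho^{1-N}$ for all $y\in U$ and $x\in\partial\Omega$.
\end{lemma}
\begin{proof}
For $x\in\partial\Omega$, the interior ball at $x$ has center $p(x)=x-\rho\nu(x)$. The Green function of $\Omega$ with pole $p(x)$ dominates that of this ball, and both vanish at $x$. Comparing normal derivatives gives
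\begin{equation}\label{e.center}
K(p(x),x)\geq|\partial B_\rho|^{-1}.
\end{equation}

The centers $p(x)$ lie in $\Sigma=\{y\in\Omega:\dist(y,\partial\Omega)\geq\rho\}$, and we claim that $\Sigma$ is connected. Let $y\in\Omega$ be at distance $t<\rho$ from $\partial\Omega$, and let $x$ be a nearest boundary point. Then $y=x-t\nu(x)$, so $\overline{B_t(y)}\subset B_\rho(p(x))\cup\{x\}$. Thus $x$ is unique, and therefore depends continuously on $y$. The map which sends such $y$ to $p(x)$, a displacement of length $\rho-t$, and fixes $\Sigma$ is continuous from $\Omega$ onto $\Sigma$. This proves the claim.

Let $p_1,\dots,p_m$ be a maximal $\rho/2$-separated subset of $\Sigma$. Comparing volumes gives $m\leq(4M)^N$. The balls $B_{\rho/2}(p_i)$ cover $\Sigma$, so their union is connected. By Harnack's inequality in $B_\rho(p_i)\subset\Omega$, the function $K(\cdot,x)$ varies by a factor of at most $3^N$ on each of these balls, and hence by at most $3^{Nm}$ on their union. Take $U=B_{\rho/2}(p_1)$ and use \eqref{e.center}.
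\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.gap}]
Let $F$ be the harmonic extension of the boundary values of $|f|^2$. Expanding the square and using the Poisson representation of $1$ and $f$, we find
\[ F(y)-|f(y)|^2=\int_{\partial\Omega}K(y,x)|f(x)-f(y)|^2\,d\sigma(x). \]
This is nonnegative for all $y\in\Omega$. For $y\in U$ it is at least
\[ c\rho^{1-N}\|f-f(y)\|^2\geq c\rho^{1-N}\|f\|^2, \]
because $f$ has mean zero on $\partial\Omega$. Integrate over $y\in\Omega$ and apply \eqref{e.green}.
\end{proof}

This way of turning a lower bound on a kernel into a spectral gap is Doeblin's argument from the theory of Markov chains.

The lemma also bounds the perimeter. Since $\int_{\partial\Omega}K(y,x)\,d\sigma(x)=1$, we have $|\partial\Omega|\leq C\rho^{N-1}$. The isoperimetric inequality gives $|\partial\Omega|\geq|\partial B_\rho|$. By \eqref{e.sizes},
\begin{equation}\label{e.perimeter}
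c\leq|\partial\Omega|\leq Cr^{N-1}.
\end{equation}

\subsection{An $L^2$ estimate for the normal}
Moving the origin changes $z$ by a constant vector. From now on we choose the origin so that $\int_{\partial\Omega}z\,d\sigma=0$.

\begin{proposition}\label{prop.normal}
We have $\|z\|+\|x-\nu\|\leq C\delta$.
\end{proposition}
\begin{proof}
The field $z$ is harmonic, since $\Delta u$ is constant. Proposition~\ref{prop.gap}, Lemma~\ref{lem.identity} and the Cauchy--Schwarz inequality give $c\rho\|z\|^2\leq\delta\|z\|$. As $\rho\geq c$, we get $\|z\|\leq C\delta$. On $\partial\Omega$ we have $x-\nu=z+(|Du|-1)\nu$, and $\big||Du|-1\big|\leq\big||Du|^2-1\big|$.
\end{proof}

An estimate of this form for the normal is known in the soap bubble problem \cite{MP3}. Retaining $x-\nu$, and not only $|x|-1$, is what makes the next step short.

\subsection{The estimate in measure}
\begin{lemma}\label{lem.measure}
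For every nonempty bounded open set $E$ with $C^2$ boundary,
\[ |E\Delta B_1|\leq\left(2+\frac{|\partial B_1|}{|\partial E|}\right)\int_{\partial E}|x-\nu|\,d\sigma. \]
\end{lemma}

We first finish the proof of the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.measure}, Proposition~\ref{prop.normal} and \eqref{e.perimeter},
\begin{equation}\label{e.unitball}
|\Omega\Delta B_1|\leq C|\partial\Omega|^{1/2}\|x-\nu\|\leq Cr^{\frac{N-1}{2}}\delta.
\end{equation}

It remains to compare $r$ with $1$, for which we use the Rellich--Pohozaev identity. Fix $a\in\Omega$ and let $X=x-a$. Then
\[ \Div\big(2(X\cdot Du)Du-|Du|^2X\big)=(2-N)|Du|^2-2N\,X\cdot Du. \]
Since $\int_\Omega|Du|^2=-\int_\Omega X\cdot Du=N\Vol$, integration gives
\[ \int_{\partial\Omega}|Du|^2X\cdot\nu\,d\sigma=N(N+2)\Vol=N\omega_Nr^{N+1}. \]
Subtracting $\int_{\partial\Omega}X\cdot\nu\,d\sigma=N|\Omega|$, we obtain
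\[ N\big|\omega_Nr^{N+1}-|\Omega|\big|\leq\ell\,|\partial\Omega|^{1/2}\delta\leq Cr^{\frac{N+1}{2}}\delta. \]
Combine this with \eqref{e.unitball}, use $r\geq c$, and divide by $r^{N+1}$ to get
\begin{equation}\label{e.radius}
|1-r^{-N-1}|\leq Cr^{-\frac{N+1}{2}}\delta.
\end{equation}
Finally, $|1-r^{-N}|\leq|1-r^{-N-1}|$ for every $r>0$, so
\[ \frac{|\Omega\Delta B_r|}{|B_r|}\leq\frac{|\Omega\Delta B_1|}{|B_r|}+|1-r^{-N}|\leq Cr^{-\frac{N+1}{2}}\delta\leq Cr^{-\frac{N-1}{2}}\delta. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.measure}]
Let $\e=\int_{\partial E}|x-\nu|\,d\sigma$. The Lipschitz field $(|x|-1)_+\,x/|x|$ vanishes in $B_1$ and has divergence at least $1$ outside $B_1$. Therefore
\[ |E\setminus B_1|\leq\int_{\partial E}(|x|-1)_+\,d\sigma\leq\e. \]
Write $|E|=\omega_Ns^N$. The isoperimetric inequality $|\partial E|\geq N\omega_Ns^{N-1}$ gives
\[ s|\partial E|\geq N|E|=\int_{\partial E}x\cdot\nu\,d\sigma\geq|\partial E|-\e. \]
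Hence
\[ |B_1|-|E|=\omega_N(1-s^N)\leq N\omega_N(1-s)\leq\frac{|\partial B_1|}{|\partial E|}\,\e. \]
The lemma follows from $|E\Delta B_1|=2|E\setminus B_1|+|B_1|-|E|$.
\end{proof}

\section{Energy decay for regular solutions}
We now turn to \eqref{e.P}. The following inequality is the one singled out in the introduction of \cite{Feldman} as the most desirable for the flow.

\begin{proposition}\label{prop.energy}
Under the hypotheses of Theorem~\ref{thm.main},
\[ \J(\Omega)-\J(B_{r_*})\leq Cr_*\,\delta(\Omega)^2. \]
\end{proposition}

We postpone the proof to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm.flow}]
Let $e(t)=\J(\Omega_t)-\J(B_r)$ and $\delta(t)=\delta(\Omega_t)$. Schwarz symmetrization and a direct minimization among balls show that $e\geq0$. Hadamard's formula for the variation of the energy \cite[Chapter 5]{HP} gives
\[ e'(t)=\int_{\partial\Omega_t}(1-|Du|^2)\mathcal{V}_n\,d\sigma=-\delta(t)^2. \]
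By Proposition~\ref{prop.energy}, $e(t)\leq e(0)\exp(-2ct/r)$.

Next we use \L ojasiewicz's argument for the length of a trajectory. While $e>0$,
\[ -\frac{d}{dt}\sqrt{e}=\frac{\delta^2}{2\sqrt{e}}\geq cr^{-1/2}\delta. \]
If $e$ reaches zero, then $e$ and $\delta$ vanish afterwards. In either case
\[ \int_t^\infty\delta(\tau)\,d\tau\leq C\sqrt{r\,e(t)}. \]
The upper bound in \eqref{e.perimeter} is scale invariant, so for $T>t$,
\begin{equation}\label{e.cauchy}
|\Omega_t\Delta\Omega_T|\leq\int_t^T\!\!\int_{\partial\Omega_\tau}|\mathcal{V}_n|\,d\sigma\,d\tau\leq Cr^{\frac{N-1}{2}}\int_t^T\delta(\tau)\,d\tau\leq Cr^{N/2}\sqrt{e(t)}.
\end{equation}
Thus the indicator functions of $\Omega_t$ converge in $L^1$. Since $\delta(t_k)\to0$ along some sequence $t_k\to\infty$, Theorem~\ref{thm.main} shows that their limit is also the limit of a sequence of balls $B_r(x_k)$. The centers $x_k$ then form a Cauchy sequence, so the limit is a ball $B_r(x_*)$. Let $T\to\infty$ in \eqref{e.cauchy}.
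\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.energy}]
Both sides scale in the same way, so we keep the normalization and the origin of Section~\ref{sec.stability}. Write $|\Omega|=\omega_Ns^N$ and $\theta=\frac{N}{N+2}$. Then
\[ \J(\Omega)=\omega_N(\theta r^{N+1}+s^N),\qquad \J(B_r)=\omega_N(\theta+1)r^N. \]

The mean of $x$ over $\partial\Omega$ equals the mean of $-Du$. By \eqref{e.green} with $g=1$ and the isoperimetric inequality, its length is at most $N|\Omega|/|\partial\Omega|\leq s\leq\ell$. So $|x|\leq2\ell$ on $\partial\Omega$, and there
\[ \big||x|^2-1\big|=|(x+\nu)\cdot(x-\nu)|\leq Cr|x-\nu|. \]
Integrating $\Div\big((|x|^2-1)z\big)=2|x|^2+2x\cdot Du$ and using Proposition~\ref{prop.normal}, we get
\[ \int_\Omega|x|^2\,dx-N\Vol=\frac12\int_{\partial\Omega}(|x|^2-1)\,z\cdot\nu\,d\sigma\leq Cr\delta^2. \]
Now $\int_\Omega|x|^2\geq\int_{B_s}|x|^2=\theta\omega_Ns^{N+2}$ and $N\Vol=\theta\omega_Nr^{N+1}$. Therefore
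\[ s^{N+2}\leq r^{N+1}+Cr\delta^2. \]
The concave function $\tau\mapsto\tau^\theta$ lies below its tangent at $\tau=r^{N+2}$, so
\[ s^N\leq r^N+\theta r^{-2}(s^{N+2}-r^{N+2})\leq r^N+\theta(r^{N-1}-r^N)+Cr^{-1}\delta^2. \]
It follows that
\[ \J(\Omega)-\J(B_r)\leq\theta\omega_Nr^{N+1}(1-r^{-1})^2+Cr^{-1}\delta^2. \]
Since $|1-r^{-1}|\leq|1-r^{-N-1}|$, estimate \eqref{e.radius} and $r\geq c$ bound the right side by $Cr\delta^2$.
\end{proof}

\end{document}
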